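\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{\bf Stability threshold of a neural network with weighted small-world connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Chen estimated the stability boundary of a neural network on a randomly weighted Newman--Watts graph from the mean row sum of its connection matrix. We determine the true boundary as the number $N$ of neurons tends to infinity. Let $p$ be the shortcut probability and $\gamma$ the ratio of the decay rate to the maximal activation slope. For fixed $\gamma<4$ the network is unstable with high probability, whatever the value of $p$. For fixed $\gamma\ge4$ it is stable with probability $\exp(-CN^{m+1}p^m)+o(1)$, where $m$ is an explicit step function of $\gamma$. For every sequence $\gamma\to\infty$ the transition is sharp, and we locate it to within a factor $1+o(1)$. The mean-row-sum estimate becomes correct only when $\gamma^2$ reaches about $2\ln N/\ln\ln N$.
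\end{abstract}
\maketitle

A small-world network is a lattice whose distances have been shortened by a few random long-range links [1,2]. Such graphs are common models of neural wiring, and it is natural to ask how many shortcuts a neural network can carry before its rest state loses stability. Li and Chen [3] posed this question for randomly weighted connections. They reduced it to the largest eigenvalue of the connection matrix, whose expectation they identified with the mean row sum. Later work on small worlds includes simulations with weights of both signs [4], perturbation bounds for delayed networks [5], a mean-field description of the spectrum [6], and the limiting eigenvalue distribution [7].

Much more is known about the largest eigenvalue of Erd\H{o}s--R\'enyi graphs. Krivelevich and Sudakov [8] showed that, when it diverges, it is asymptotic to the larger of the mean degree and the square root of the maximum degree. Its fluctuations were found in [9,10], and its leading order and large deviations for Weibull weights in [11]. The role of hubs and rare regions in destabilizing large networks is also well recognized [12--14]. These results do not locate the boundary sought in [3]. At a fixed decay rate the lattice is not a small perturbation of the shortcuts. At a slowly growing decay rate, the critical shortcut probability depends so steeply on the eigenvalue that the leading order is insufficient. In this paper, we find the boundary in both cases.

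The network consists of $N$ neurons obeying
\begin{equation}
\frac{du}{dt}=-au+Wg(u)+I . \label{model}
\end{equation}
Here $a>0$, the input $I$ is constant, and $W$ is symmetric with nonnegative entries. The activation $g$ acts componentwise through nondecreasing $k$-Lipschitz functions $g_j$. Put $\gamma=a/k$. The following criterion is standard, and its first half is essentially the Corollary of [3]. \smallskip

{\it Lemma 1}: If $\lmax(W)<\gamma$, then for all such $g$ and $I$, network (\ref{model}) has a globally exponentially stable equilibrium. If $\lmax(W)>\gamma$, the origin is unstable for $g_j(u)=\tanh(ku)$ and $I=0$. \smallskip

{\it Proof}: By the Perron--Frobenius theorem, $\|W\|=\lmax(W)$. In the first case $u\mapsto(Wg(u)+I)/a$ is a contraction, so an equilibrium exists. Any two solutions satisfy $\frac{d}{dt}\|u-v\|^2\le-2(a-k\|W\|)\|u-v\|^2$. In the second case the Jacobian $-a+kW$ has a positive eigenvalue. \hfill$\square$\smallskip

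We use the connections of [3]. Each neuron on a ring is joined to its four nearest neighbors. Every other pair is joined by a {\it shortcut} independently with probability $p$. All connections carry independent weights, uniform on $(0,1)$. Thus $W=H+S$, where $H$ contains the ring bonds and $S$ the shortcuts. The event $\lmax(W)=\gamma$ has probability zero, so the probability of stability is
\[
P_s=\PP(\lmax(W)<\gamma).
\]
It is nonincreasing in $p$. The criterion proposed in [3] is
\begin{equation}
\tfrac12[4+(N-5)p]<\gamma . \label{mf}
\end{equation}
Its left side is the expected Rayleigh quotient of the constant vector, which is only a lower bound on $\EE\lmax(W)$.

Some notation is needed to state the results. We write $c=Np$ and $L=\ln N$, and ``whp'' means with probability tending to one as $N\to\infty$. A {\it chain} is a copy of $\mathbb Z$ with independent uniform weights on the bonds of lengths one and two. If $H$ is its weight matrix, its Green function is the random variable
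\[
G=\sum_{t\ge0}\gamma^{-t-1}(H^t)_{00}.
\]
For $\gamma>4$, comparison with the chain of unit weights gives
\begin{equation}
\frac1\gamma\le G\le\int_0^{2\pi}\frac{d\theta/2\pi}{\gamma-2\cos\theta-2\cos2\theta}=\Gamma^{-1/2}, \label{G}
\end{equation}
where
\begin{equation}
\Gamma=\gamma(\gamma-4)\left[2\gamma-3-2\sqrt{\gamma(\gamma-4)}\right]. \label{Gamma}
\end{equation}
Indeed, the denominator is $\gamma+2-y-y^2$ with $y=2\cos\theta$. Partial fractions turn the integral into $z^{-1}\sum_\pm(\gamma-\frac32\pm\frac z2)^{-1/2}$ with $z=\sqrt{4\gamma+9}$, and squaring gives (\ref{Gamma}). For large $\gamma$ we have $\Gamma=\gamma^2-8+O(1/\gamma)$.

With independent copies $G_i$ of $G$ and independent uniform weights $w_i$, define
\[
Z_n=G_0\sum_{i=1}^n w_i^2G_i,\qquad q_n=\PP(Z_n>1).
\]
If $\Sigma_n=\sum_{i\le n}w_i^2$, then (\ref{G}) yields
\begin{equation}
\PP(\Sigma_n>\gamma^2)\le q_n\le\PP(\Sigma_n>\Gamma). \label{q}
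\end{equation}
Taking finitely many weights close to one brings $G$ arbitrarily close to $\Gamma^{-1/2}$. Hence $q_n>0$ exactly when $n>\Gamma$.

An {\it $n$-pattern} $T$ consists of $n+1$ independent chains, joined by $n$ uniformly weighted shortcuts so that the chains are the vertices of a tree. The shortcuts are numbered and oriented, for counting purposes only. Patterns that differ by translating or permuting chains are identified. A pattern is a {\it star} if all its shortcuts meet at one site. Let $\pi(T)$ be the probability that the spectrum of the weight matrix of $T$ extends above $\gamma$. For $\gamma>4$, put
\begin{equation}
m=\lfloor\Gamma\rfloor+1,\qquad
C(\gamma)=\frac1{2^m m!}\sum_{m\text{-patterns }T}\pi(T). \label{C}
\end{equation}
For $\gamma=4$, put $m=1$ and $C(4)=q_1/2$. \smallskip

{\it Theorem 1}: Let $\gamma$ be fixed.

(a) If $\gamma<4$, there is $\kappa>0$ such that $P_s\le e^{-\kappa N}$ for all $p$ and all large $N$.

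(b) If $\gamma\ge4$, then $0<C(\gamma)<\infty$ and
\[
\sup_{0\le p\le1}\left|P_s-\exp\left(-C(\gamma)N^{m+1}p^m\right)\right|\to0 .
\]

{\it Theorem 2}: Let $\gamma\to\infty$ with $N$, at any rate. Put
\[
c_h=\min_{n>\Gamma}\left(\frac{n!}{Nq_n}\right)^{1/n},\qquad c^*=\min\{2\gamma,c_h\}.
\]
For each fixed $\eta\in(0,1)$, we have $P_s\to1$ if $Np\le(1-\eta)c^*$, and $P_s\to0$ if $Np\ge(1+\eta)c^*$. If $\gamma\gg(\ln N)^{1/4}$, then
\begin{equation}
c^*\sim\min\left\{2\gamma,\ \frac2e\,(\gamma^2+\ln N)\,N^{-1/\gamma^2}\right\}. \label{closed}
\end{equation}

The proofs treat the lattice exactly by means of the Birman--Schwinger principle [15]. Let $\gamma>4$. Let $H$ describe the ring or finitely many chains, and let $S$ describe $n$ shortcuts at fixed positions. Put $R=(\gamma-H)^{-1}$ and
\[
\beta=\sup_{x\ne0}\frac{x^\top Sx}{x^\top R^{-1}x}\ge0 .
\]
The spectrum of $H+S$ extends above $\gamma$ if and only if $\beta>1$. The number $\beta$ is the largest eigenvalue of $B=R^{1/2}SR^{1/2}$. It is therefore also the largest eigenvalue of the finite matrix $R_US_U$, where the subscript denotes restriction to the set $U$ of shortcut endpoints. For even $\ell\ge2$, define $\beta_\ell$ in the same way from
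\[
R_\ell=\sum_{t<\ell}\gamma^{-t-1}H^t=R\,[1-(H/\gamma)^\ell],
\]
and put $\epsilon_\ell=(4/\gamma)^\ell$. Row $x$ of $R_\ell$ involves only sites and bonds within distance $2\ell$ of $x$. \smallskip

{\it Lemma 2}: (i) For every Borel set $J$ and $0<t\le1$, we have $\PP(\beta\in tJ)\ge t^n\PP(\beta\in J)$.

(ii) We have $\beta_\ell\le\beta$ and $\PP(\beta>1)-\PP(\beta_\ell>1)\le n\epsilon_\ell$.

(iii) Every $n$-pattern has $\beta^2\le n/\Gamma$. For a star, $\beta^2$ is distributed as $Z_n$. \smallskip

{\it Proof}: (i) Multiplying the shortcut weights by $t$ multiplies $\beta$ by $t$. This map sends $(0,1)^n$ into itself and has Jacobian $t^n$.

(ii) Since $\|H\|\le4$, we have $(1-\epsilon_\ell)R\le R_\ell\le R$ as quadratic forms. Thus $(1-\epsilon_\ell)\beta\le\beta_\ell\le\beta$. Now apply (i) with $t=1-\epsilon_\ell$ and $J=[0,1/t]$.

(iii) We adapt the classical trace bound for forests [8, Prop.~3.1]. Two-color the tree of chains and change signs on one color class. This preserves $R$ and reverses the sign of $S$, so the spectrum of $B$ is symmetric. No two shortcuts join the same pair of chains, and hence
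\[
2\beta^2\le{\rm tr}(RSRS)=2\sum_{\text{shortcuts }xy}w_{xy}^2R_{xx}R_{yy}\le\frac{2n}\Gamma .
\]
For a star, $S$ has rank two and the first inequality is an equality. \hfill$\square$\smallskip

{\it Corollary}: For $\gamma>4$, we have $0<C(\gamma)<\infty$. \smallskip

{\it Proof}: A star has $\pi(T)=q_m>0$. An $m$-pattern has $m-1$ gaps between consecutive endpoints on its chains, with endpoints counted with multiplicity. So only $O(\ell^{m-1})$ patterns have all gaps at most $2\ell$. If some gap exceeds $2\ell$, then $(R_\ell)_US_U$ splits into two blocks, each belonging to a pattern with fewer than $m$ shortcuts. In that case $\beta_\ell^2\le(m-1)/\Gamma\le1$, and Lemma 2(ii) gives $\pi(T)\le m\epsilon_\ell$. The terms of (\ref{C}) thus decay exponentially in the largest gap, even when $\Gamma$ is an integer. \hfill$\square$\smallskip

From now on $\ell=2\lceil L^2\rceil$. For $\gamma>4$ fixed or growing, $\epsilon_\ell$ is then smaller than every power of $1/N$. Conditioning on the shortcut positions in Lemma 2(ii) gives
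\begin{equation}
P_s=\PP(\beta_\ell\le1)+o(1). \label{trunc}
\end{equation}

Call two shortcuts {\it linked} if they have endpoints within ring distance $4\ell$. This defines connected sets of shortcuts, and the maximal ones are called {\it clusters}. The matrix $(R_\ell)_US_U$ is block diagonal over clusters, so $\beta_\ell$ is the maximum of its values on the clusters.

The endpoints of a connected set of $n$ shortcuts fall into groups, separated along the ring by gaps longer than $4\ell$. The set is {\it treelike} if there are $n+1$ groups. Different groups involve disjoint sets of bonds in $R_\ell$. Hence $\beta_\ell$ of a treelike set has the same law as for the pattern obtained by giving each group its own chain. \smallskip

{\it Lemma 3}: For $n\le L$, the expected number of connected sets of $n$ shortcuts is at most $Nc(18n\ell c)^{n-1}$. For sets that are not treelike, the bound can be multiplied by $O(n^3\ell/N)$. \smallskip

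{\it Proof}: List the shortcuts so that each one after the first starts within $4\ell$ of an earlier endpoint. There are at most $2n(8\ell+1)\le18n\ell$ choices for that endpoint and the offset. The other $n+1$ endpoints are free, with $N$ choices each, and the set is present with probability $p^n$. Every group contains a free endpoint. If the set is not treelike, two free endpoints therefore share a group and lie within $8n\ell$ of each other. \hfill$\square$\smallskip

{\it Proof of Theorem 1}: (a) This is a rare-region argument of Lifshitz type. An arc of $b$ sites contains $2b-3$ bonds. If all their weights exceed $t$, the indicator of the arc has Rayleigh quotient at least $t(4-6/b)$. Choose $b$ and $t<1$ so that this exceeds $\gamma$. Using disjoint arcs,
\[
P_s\le[1-(1-t)^{2b-3}]^{\lfloor N/b\rfloor}.
\]

(b) By monotonicity in $p$, it suffices to prove $P_s\to e^{-C\mu}$ when $Nc^m=\mu\in(0,\infty)$ is fixed.

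First let $\gamma>4$. By Lemma 3, whp every cluster is treelike and has at most $m$ shortcuts. Those with fewer than $m$ have $\beta_\ell\le1$ by Lemma 2. Let $X$ count the treelike sets of $m$ shortcuts whose own $\beta_\ell$ exceeds one. Then (\ref{trunc}) gives $P_s=\PP(X=0)+o(1)$.

We show that $X$ is asymptotically Poisson, as in the classical count of trees in a random graph [16]. An $m$-pattern with gaps at most $4\ell$ has $(1-O(\ell/N))N^{m+1}$ placements on the ring as a treelike set. Each set arises from $2^mm!$ numberings and orientations. Lemma 2(ii) and the Corollary thus give $\EE X\to C\mu$.

The $s$th factorial moment of $X$ counts ordered $s$-tuples of distinct sets. Mutually unlinked sets are independent, and such tuples contribute $(C\mu)^s+o(1)$. For any other tuple, each connected component of the union has at least $m$ shortcuts, and one has more. Each union comes from boundedly many tuples, so by Lemma 3 these contribute at most $c\,\ell^{O(1)}\to0$. Hence $\PP(X=0)\to e^{-C\mu}$.

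Now let $\gamma=4$. On the ring all row sums of $H$ are below 4, so $R$ and $\beta$ are still defined. Consider a walk with $t_1$ steps of length one and $t_2=t-t_1$ of length two, which uses bond $e$ exactly $n_e$ times. Its expected weight is
\[
\prod_e(1+n_e)^{-1}\le[(1+t_1)(1+t_2)]^{-1}.
\]
There are $2^t\binom t{t_1}$ such walks from a site. On both the ring and the chain, summation over $t_1$ gives
\[
\EE\sum_y4^{-t-1}(H^t)_{xy}\le\frac1{(t+1)(t+2)} .
\]
So $G$ is almost surely finite, and the nonnegative entries of $R-R_\ell$ have expectation at most $1/(\ell+1)$.

The number of shortcuts is asymptotically Poisson with mean $\mu/2$. Given that it equals $n$, the endpoints are whp more than $4\ell$ apart. Then $R_U$ converges in law to a diagonal matrix of independent copies of $G$, and $\beta^2$ to the maximum of $n$ independent copies of $Z_1$. Since $Z_1$ has no atoms, $P_s\to e^{-\mu q_1/2}$. Finally $q_1>0$, because $q_1$ is nonincreasing in $\gamma$ and $\Gamma<1$ for $\gamma$ slightly above 4. \hfill$\square$\smallskip

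We turn to $\gamma\to\infty$. Two crude bounds will be useful:
\begin{equation}
\frac\Gamma e\,N^{-1/\Gamma}\le c_h\le2(\gamma^2+2)^2N^{-1/(\gamma^2+2)}. \label{crude}
\end{equation}
The first follows from $q_n\le1$ and $n!\ge(n/e)^n$. For the second take $n=\lceil\gamma^2\rceil+1$. If every $w_i$ exceeds $1-1/(2n)$, then $\Sigma_n>\gamma^2$, so $q_n\ge(2n)^{-n}$ by (\ref{q}). In particular,
\begin{equation}
c_h\le\exp(-L^{0.1}/2)\quad\text{if }\gamma\le L^{0.45}. \label{tiny}
\end{equation}

{\it Lemma 4}: Let $L^{1/2}\ll x\ll L$ and $h(x)=(2/e)Le^{-L/x}$.

(i) If $c\le(1-\eta)h(x)$ with $\eta>0$ fixed, then
\[
N\sum_n\frac{c^n}{n!}\,\PP(\Sigma_n>x)\to0 .
\]

(ii) If $\gamma^2=x$, then $c_h\sim h(x)$. \smallskip

{\it Proof}: (i) Put $\theta=1+L/x\to\infty$. Then $\phi=\EE e^{\theta w_1^2}\sim e^\theta/(2\theta)$, so $c\phi\le(1-\eta+o(1))x$. By Markov's inequality the expression is at most $Ne^{-\theta x+c\phi}=e^{-x+c\phi}\to0$.

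(ii) We have $h(\Gamma)\sim h(x)$, because $L/\Gamma-L/x=O(L/x^2)\to0$. Take $c=(1-\eta)h(\Gamma)$. By (i) and (\ref{q}), for large $N$ we have $Nc^nq_n/n!<1$ for all $n$, which means $c<c_h$. This proves the lower bound.

For the upper bound take $n=\lceil x+x^2/L\rceil$ and $\delta=n-x\sim x^2/L$. Put $y_i=1-w_i$. If $\sum y_i<\delta/2$, then $\Sigma_n>x$. To estimate the volume of this event, fix $\tau\in(0,1)$ and put $\nu=2n(1+\tau)/\delta\to\infty$. Give the $y_i$ independent laws with density $\nu e^{-\nu y}/(1-e^{-\nu})$ on $(0,1)$. By Chebyshev's inequality, $|\nu\sum y_i-n|<\tau n$ with probability tending to one. On this set $\sum y_i<\delta/2$, and the joint density is at most $[\nu e^{\tau-1}/(1-e^{-\nu})]^n$. Since $\tau$ is arbitrary, we obtain $q_n^{1/n}\ge(e-o(1))\delta/(2n)$. Therefore
\[
c_h\le(1+o(1))\frac{2n^2}{e^2\delta}\,e^{-L/n}\sim h(x),
\]
because $n^2/\delta\sim L$ and $L/x-L/n\to1$. \hfill$\square$\smallskip

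{\it Proof of Theorem 2}: By passing to subsequences, we may assume that each case distinction below has the same outcome for all $N$. If $\gamma^2/L$ is bounded away from zero, then $c_h\gg\gamma$ by (\ref{crude}), and both sides of (\ref{closed}) equal $2\gamma$ for large $N$. If $L^{1/2}\ll\gamma^2\ll L$, then (\ref{closed}) follows from Lemma 4(ii). It remains to prove that $c^*$ is the threshold. \smallskip

{\it Step 1: instability above $c^*$.} The quantity $N^{-1}\sum_{x,y}S_{xy}$ is a lower bound on $\lmax(W)$. It has mean $(N-5)p/2$ and variance at most one. This settles the case $c^*=2\gamma$.

Otherwise $c_h<2\gamma$, so $\gamma^2=o(L)$, and we may take $c=(1+\eta)c_h$. Let $n$ attain the minimum defining $c_h$. From $n!\le N(2\gamma)^n$ we get $n\le L$. Also $q_n\ge e^{-c_h}/N\gg n\epsilon_\ell$. Let $Y$ count the neurons that have exactly $n$ shortcuts, these forming a treelike set with $\beta_\ell>1$. Adding shortcuts cannot decrease $\lmax$, so $Y>0$ implies instability. By Lemma 2,
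\[
\EE Y\sim Ne^{-c}\frac{c^n}{n!}q_n=e^{-c}(1+\eta)^n\to\infty,
\]
since $n>\Gamma\sim\gamma^2$ and $c\le4\gamma$.

Two unlinked stars are independent, except that both exclude the shortcut between their centers. Such pairs contribute at most $(\EE Y)^2/(1-p)$ to $\EE Y(Y-1)$. For the other pairs, condition on one star, and let $D$ be the set of $O(L^3)$ sites within $4\ell$ of its endpoints. The second center lies in $D$ or has a shortcut into $D$, and it needs $n-1$ further shortcuts. The expected number of such centers is at most
\[
|D|(1+c)\frac{c^{n-1}}{(n-1)!}.
\]
For $\gamma\le L^{0.45}$ this tends to zero by (\ref{tiny}). For larger $\gamma$ it does so because the last factor is at most $2^{-n}$ and $n\ge L^{0.9}/2$. Hence ${\rm Var}\,Y=o((\EE Y)^2)$, and $Y>0$ whp. \smallskip

{\it Step 2: stability below $c^*$ for $\gamma\le L^{0.45}$.} Let $c\le(1-\eta)c_h$, so that
\begin{equation}
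Nc^nq_n/n!\le(1-\eta)^n\quad\text{for all }n. \label{sub}
\end{equation}
Fix a small absolute constant $\sigma>0$, and put $n_1=\lfloor(1+\sigma)\gamma^2\rfloor$. By (\ref{crude}),
\[
\ln\left[N(18n_1\ell c)^{n_1}\right]\le-(\sigma-o(1))L+O(\gamma^2\ln L),
\]
which tends to $-\infty$. Lemma 3 and (\ref{tiny}) now show that whp every cluster is treelike and has fewer than $n_1$ shortcuts.

Consider an $n$-pattern $T$ with $n\le n_1$ and $\pi(T)>0$. We first show that it is nearly a star. Its shortcuts form a forest on their endpoints, whose adjacency matrix $F$ must satisfy $\|F\|\ge\gamma-4$. Let $d_v$ be the degrees in this forest and $d$ their maximum. Then
\[
2\|F\|^4\le{\rm tr}F^4=2n+2\sum_vd_v(d_v-1)\le2n(1+d).
\]
Thus $d\ge(1-\sigma)\gamma^2$ for large $N$. Call a site of degree $d$ the hub, label it $0$, and label its shortcut neighbors $1,\dots,d$. The other $j=n-d\le2\sigma\gamma^2$ shortcuts form a matrix $S'$. If $j=0$, then $\pi(T)=q_d$.

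Suppose $j\ge1$. Let $r$ be the least distance, along a chain, from one of the sites $0,\dots,d$ to an endpoint of $S'$. We claim that
\begin{equation}
\pi(T)\le q_d+3\cdot2^{-r}q_{d+1}. \label{key}
\end{equation}
The idea is that all of $S'$ has less effect than one more shortcut at the hub.

For small $\sigma$ we have $\|S'\|\le\sqrt{2j}\le\gamma/4$. So $R'=(\gamma-H-S')^{-1}$ is positive definite, with norm at most $2/\gamma$. Deleting the shortcuts at the hub leaves the sites $0,\dots,d$ in different components. Apply the proof of Lemma 2(iii) with these components in place of chains. It shows that the spectrum of $T$ extends above $\gamma$ exactly when
\[
Z'=R'_{00}\sum_{i=1}^dw_i^2R'_{ii}>1 .
\]
Replacing $R'$ by $R$ in this expression gives a copy of $Z_d$. To compare the two, use
\[
R'=R+RS'R+RS'R'S'R .
\]
The middle term has zero diagonal, because shortcuts join different chains. With $e_i$ the unit vector at site $i$, it follows that
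\[
0\le R'_{ii}-R_{ii}\le\frac2\gamma\|S'Re_i\|^2\le\frac2\gamma\sum_yR_{yi}^2 .
\]
Here $y$ runs, with multiplicity, over the endpoints of $S'$ on the chain of $i$. The last step uses that these shortcuts lead to distinct chains.

If $y$ is at distance $b$ from $i$, the series for $R$ gives $R_{yi}\le(4/\gamma)^{\lceil b/2\rceil}/(\gamma-4)$. We always have $b\ge r$, and $b\ge1$ when $i=0$. Hence, with absolute implied constants,
\begin{align*}
\sum_{i\ge1}(R'_{ii}-R_{ii})&=O(j2^{-r}\gamma^{-3}),\\
R'_{00}-R_{00}&=O(j2^{-r}\gamma^{-5}).
\end{align*}
Since $d\le2\gamma^2$, we get $Z'-Z_d=O(j2^{-r}\gamma^{-4})$. Put $\alpha=1/(4\gamma^2)$. For $\sigma$ small enough, $Z'\le Z_d+2^{-r}\alpha$.

Let $t=1-2^{-r}\alpha$ and $J=(t,1]$. The intervals $t^iJ$ with $0\le i<2^r$ are disjoint and lie in $(1-\alpha,1]$. By Lemma 2(i),
\[
\PP(Z_d\in t^iJ)\ge(1-\alpha)^{d/2}\,\PP(Z_d\in J)\ge\tfrac34\PP(Z_d\in J).
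\]
Therefore $\PP(Z_d\in J)\le\frac43 2^{-r}\PP(Z_d>1-\alpha)$. Moreover, $Z_{d+1}\ge Z_d+\alpha$ whenever $w_{d+1}\ge1/2$, so $\PP(Z_d>1-\alpha)\le2q_{d+1}$. As $\pi(T)\le q_d+\PP(Z_d\in J)$, claim (\ref{key}) follows.

We now count these sets on the ring, where $r\le4\ell$. Choose the star at the hub first, then a shortcut at distance $r$ from it, and then the rest as in Lemma 3. The expected number of sets with given $d$, $r$ and $j\ge1$ is at most
\[
\frac{Nc^d}{d!}\;2(d+1)c\;(18n_1\ell c)^{j-1}.
\]
For $j=0$ it is at most $Nc^d/d!$. By (\ref{tiny}), $n_1\ell c\to0$. Summing over $j$, $r$ and $d$ with (\ref{trunc}), (\ref{sub}) and (\ref{key}) gives
\[
1-P_s\le o(1)+\sum_{d\ge\gamma^2/2}O(d^2)(1-\eta)^d\to0 .
\]

{\it Step 3: stability below $c^*$ for $\gamma>L^{0.45}$.} We use a weighted version of the star decomposition of [8], with an explicit error bound. In this step, neighbors and distances refer to the graph of shortcuts. Call a neuron {\it heavy} if its row sum in $S$ exceeds $(1-\eta/2)\gamma$, and {\it light} otherwise.

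Fix $s$ neurons, and condition on the presence of at most $2s$ given shortcuts. These add at most $4s$ to the total of the $s$ row sums. The rest of the total is a sum of independent variables in $[0,2]$, with mean at most $sc/2\le(1-\eta)\gamma s$. By the Chernoff bound,
\begin{equation}
\PP(\text{all $s$ neurons are heavy})\le e^{-\kappa\gamma s}, \label{heavy}
\end{equation}
where $\kappa>0$ depends only on $\eta$. If $\gamma>L^2$, then whp no neuron is heavy, and $\lmax(W)\le4+(1-\eta/2)\gamma<\gamma$.

Assume therefore that $\gamma\le L^2$, so $c\le2L^2$. Put $s=\lceil2L/(\kappa\gamma)\rceil$. The following statements hold whp.
\begin{enumerate}
\item All degrees are at most $L^3$, and no two neurons have three common neighbors. The expected numbers of exceptions are at most $N(ec/L^3)^{L^3}$ and $N^5p^6$.
\item At most $N/L^{10}$ neurons lie within distance two of a heavy one. This follows from item 1, from (\ref{heavy}) for one neuron, and from Markov's inequality.
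\item Every set of $b$ neurons with $1\le b\le N/L^{10}$ spans fewer than $2b$ shortcuts. The expected number of exceptions of size $b$ is at most $(eN/b)^b(ebp/4)^{2b}\le(6L^{-6})^b$.
\item No neuron has $s$ other heavy neurons within distance two. Otherwise some tree on $b\le2s+1$ neurons would contain $s$ heavy ones. By (\ref{heavy}), this has probability at most
\[
\sum_{b\le2s+1}\binom Nb b^{b-2}2^bp^{b-1}e^{-\kappa\gamma s},
\]
which is at most $Ne^{O(s\ln L)-\kappa\gamma s}\to0$.
\end{enumerate}

Write $S=S_1+S_2+S_3$. The matrix $S_1$ contains the shortcuts from a heavy neuron to a light one that has no other heavy neighbor. The matrix $S_2$ contains those whose two ends are light and have no heavy neighbor. These two matrices act on disjoint sets of neurons. The first is a union of disjoint stars, so $\|S_1\|^2\le Q=\max_x\sum_yS_{xy}^2$. Row sums give $\|S_2\|\le(1-\eta/2)\gamma$.

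By items 1 and 4, a heavy neuron meets at most $3s$ shortcuts of $S_3$. All row sums of $S_3$ are thus at most $\gamma+3s$. Moreover, $S_3$ is supported on the set in item 2. By item 3, each of its subgraphs has a vertex of degree at most three. Removing such vertices one at a time gives $S_3=M+M^\top$, where $M$ is nonnegative and has at most three nonzero entries in each row. The product of the largest row and column sums bounds $\|M\|^2$, so $\|M\|^2\le3(\gamma+3s)$. Including $\|H\|\le4$, we obtain
\[
\lmax(W)\le\max\{\sqrt Q,\,(1-\eta/2)\gamma\}+\rho,
\]
with a deterministic $\rho=O(\sqrt{\gamma+L/\gamma})=o(\gamma)$.

It remains to show that $Q<x=(\gamma-\rho)^2$ whp. If $\gamma^2/L$ is bounded away from zero, we bound $Q$ by the maximum degree and get $\PP(Q\ge x)\le N(ec/x)^x\to0$. If $\gamma^2=o(L)$, then
\[
L/x-L/\gamma^2=O(L^{3/2}\gamma^{-7/2})\to0,
\]
so $h(x)\sim h(\gamma^2)\sim c_h$. In this case $\PP(Q\ge x)$ is at most the expression in Lemma 4(i), which tends to zero. \hfill$\square$\smallskip

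Let $p^*$ denote the shortcut probability at which $P_s=1/2$, when there is one. Comparing the theorems with criterion (\ref{mf}) leads to three conclusions.
\begin{enumerate}
\item For fixed $2<\gamma<4$, the stable range of $p$ predicted by (\ref{mf}) is absent in large networks.
\item For fixed $\gamma\ge4$,
\[
p^*\sim\left(\frac{\ln2}{C(\gamma)}\right)^{1/m}N^{-1-1/m}.
\]
Criterion (\ref{mf}) overestimates this by a factor of order $N^{1/m}$. The exponent jumps whenever $\Gamma$ reaches an integer.
\item If $\gamma^2=b\ln N/\ln\ln N$ with $b>0$ fixed, then
\[
Np^*\sim\begin{cases}(2/e)(\ln N)^{1-1/b},&b<2,\\ 2\gamma,&b\ge2.\end{cases}
\]
Thus (\ref{mf}) is asymptotically correct exactly when $b\ge2$.
\end{enumerate}

As an example, take the network studied in [3], with $a=5$, $g_j=\tanh$ and $I=0$. Criterion (\ref{mf}) predicts stability for $p<6/(N-5)$. Here $\Gamma=35-10\sqrt5\approx12.64$, so $m=13$ and
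\[
P_s=\exp\left(-C(5)N^{14}p^{13}\right)+o(1).
\]
The threshold is of order $N^{-14/13}$, and for $p=c/N$ with any fixed $c>0$ the origin is whp unstable. The ring has a large effect on the exponent, since a star without it would need 26 shortcuts to destabilize the network. Unstable stars of 13 shortcuts are very rare, however: (\ref{q}) gives $q_{13}\le(13-\Gamma)^{13}/13!<10^{-15}$. Our results are limit statements and do not contradict the finite-size simulations of [3].

To summarize, we have determined the large-$N$ stability boundary of the weighted small-world neural network, both for fixed and for diverging $\gamma$. Stability is lost through strongly weighted arcs of the ring when $\gamma<4$, through rare clusters of shortcuts at intermediate $\gamma$, and through the mean coupling once $\gamma^2$ reaches about $2\ln N/\ln\ln N$. The constant $C(\gamma)$, and the threshold $c_h$ for $\gamma=O((\ln N)^{1/4})$, are expressed through the random chain, and we have not found closed forms for them.

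\end{document}
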